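# The Guillemin–Uribe–Wang normal form by a Hamiltonian isotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a perturbation of the two-dimensional harmonic oscillator whose average is a perfect Morse function on each reduced sphere. Guillemin, Uribe and Wang proved that it has global classical and quantum Birkhoff normal forms, and that the spectrum determines the quantum one. We give a simpler proof. We join the action variable of the perturbation to the standard one through functions with the same area distribution. One averaging integral turns this path into a Hamiltonian flow, and the Schrödinger propagator of the same Hamiltonian quantizes the flow. The normal form is then read off from the ordered eigenvalues. No classification of toric manifolds and no trace asymptotics are used.

## 1. The theorem

We use the conventions $\iota_{X_f}\omega=-df$ and $\{f,g\}=X_fg$. A function on $S^2$ is *perfect Morse* if it has exactly two critical points, both nondegenerate. Smoothness on a region includes smoothness up to its boundary.

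The main result of [GUW] has four parts. The first concerns a general symplectic four-manifold $(M,\omega)$. Let $H$ map $M$ onto an open interval $I$ and generate a free action of $S^1=\mathbb R/2\pi\mathbb Z$. Assume that the reduced spaces $S_\lambda=H^{-1}(\lambda)/S^1$ are two-spheres. Let $W$ be a real $S^1$-invariant function such that

$$
\text{the reduction } w_\lambda\in C^\infty(S_\lambda)\text{ of }W\text{ is perfect Morse for every }\lambda\in I. \tag{PM}
$$

**Theorem A** ([GUW, Theorem 2.1]). *The function $\Phi(\lambda,e)=\frac1{2\pi}\operatorname{Area}\{w_\lambda\le e\}$ is smooth on the image of $(H,W)$, and $(H,\Phi(H,W))$ is the moment map of a Hamiltonian action of $S^1\times S^1$.*

We call $\Phi(H,W)$ the *action* of $W$.

For the other three parts, take $\mathbb R^4$ with $\omega=\sum d\xi_j\wedge dx_j$ and any open interval $I\subset(0,\infty)$. Put

$$
A_j=\tfrac12(x_j^2+\xi_j^2),\qquad A=(A_1,A_2),\qquad H_0=A_1+A_2,
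$$

$$
M=H_0^{-1}(I),\qquad \Delta=A(M)=\{s_1,s_2\ge0:\ s_1+s_2\in I\}.
$$

"Invariant" now means invariant under the flow of $H_0$. Consider a real Hamiltonian

$$
H=H_0+\hbar^2Q,\qquad Q\sim H_2+\hbar H_3+\cdots .
$$

As in [GUW], we assume that $Q$ is invariant and that $W=H_2$ satisfies (PM). Section 9 gives the usual averaging step for non-invariant $Q$. Expansions on $M$ or $\Delta$ are uniform, with all derivatives, on compact sets.

**Theorem B** ([GUW, Theorems 3.1 and 3.5]). *There are Hamiltonian diffeomorphisms $\psi_\hbar$ of $M$ preserving $H_0$, and functions $F_j\in C^\infty(\Delta)$, such that*

$$
H\circ\psi_\hbar\sim H_0+\sum_{j\ge2}\hbar^jF_j(A),\qquad (\partial_1-\partial_2)F_2>0 .
$$

Hats denote semiclassical Weyl quantization. A *symbol* has all derivatives $O((1+|x|+|\xi|)^N)$ for some fixed $N$, and has an expansion in nonnegative powers of $\hbar$ in that class. In the quantum statements $Q$ is a symbol on $\mathbb R^4$. For a compact interval $I'\subset I$, let $\Pi_{I'}$ be the corresponding spectral projector of $\hat H_0$.

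**Theorem C** ([GUW, Theorem 4.1]). *There are real functions $G_j\in C^\infty(\Delta)$, with $G_2=F_2$, that have the following property. For every compact interval $I'\subset I$ there is a unitary Fourier integral operator $U$ on $L^2(\mathbb R^2)$, commuting with $\hat H_0$, such that*

$$
U^*\hat HU=\hat H_0+\hbar^2G(\hat A_1,\hat A_2)+\hbar^2\hat R . \tag{1}
$$

*Here $G\sim G_2+\hbar G_3+\cdots$ near $\{s\in\Delta: s_1+s_2\in I'\}$, and $R$ is a symbol that is $O(\hbar^\infty)$ near $H_0^{-1}(I')$.*

*Moreover, one unitary family works microlocally on all of $M$. For every $I'$ it agrees with such a Fourier integral operator modulo $O(\hbar^\infty)$ on the range of $\Pi_{I'}$, and its remainder in (1) is $O(\hbar^\infty)$ on that range.*

Uniformity up to the ends of $I$ is impossible in general. If a minimum degenerates to $y_1^2+y_2^4$ at an endpoint, then $F_2$ develops a singularity of type $s_1^{4/3}$.

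Let $\mathcal H_n$ be the eigenspace of $\hat H_0$ for $\hbar(n+1)$. The $n$-th *cluster* consists of the eigenvalues $E_{n,0}\le\dots\le E_{n,n}$ of $\hat H$ on $\mathcal H_n$. These are the spectral data used in [GUW, §5]. For bounded symbols and small $\hbar$, they are simply the eigenvalues of $\hat H$ within $\hbar/2$ of $\hbar(n+1)$. Put

$$
s_{n,k}=\hbar\,(k+\tfrac12,\ n-k+\tfrac12),\qquad 0\le k\le n .
$$

**Theorem D** ([GUW, Proposition 5.1 and Theorem 5.2]). *The clusters determine all the $G_j$, and in particular $F_2$. Explicitly, for $s\in\Delta$,*

$$
G_j(s)=\lim\ \hbar^{-j}\Big(E_{n,k}-\hbar(n+1)-\sum_{2\le i<j}\hbar^iG_i(s_{n,k})\Big) \tag{2}
$$

*along any sequence with $\hbar\to0$ and $s_{n,k}\to s$. The only other normal form as in (1) is obtained by exchanging $s_1$ and $s_2$ in all the $G_j$.*

This last ambiguity is unavoidable, because one can conjugate by $x_1\leftrightarrow x_2$.

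## 2. Previous work and what is new

The theorems are due to Guillemin, Uribe and Wang, and theirs is the only proof of the whole result that I know. As they note, Theorem A is related to the theory of semitoric systems [PV]. The symplectic classification of Morse functions on a single surface is known; see [IKM] and, for perfect Morse functions on $S^2$, [AM, Proposition B.7]. Charles, Pelayo and Vũ Ngọc [CPV] use Delzant's theorem to describe the joint spectrum of a toric system of Toeplitz operators as a deformed lattice. The results in [IKM], [AM] and [CPV] apply to one reduced sphere at a time and do not by themselves give a conjugation on $M$.

What is new here is the proof, which replaces three steps of [GUW].

| Step | In [GUW] | Here |
|---|---|---|
| Classical conjugation | Karshon–Lerman classification of noncompact toric manifolds [KL] | The flow of the explicit Hamiltonian (5) |
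| Quantization | A microlocally unitary Fourier integral operator for the resulting symplectomorphism | The propagator of the same Hamiltonian |
| Inverse problem | A Szegő theorem, an Euler–Maclaurin formula, and recovery of an integration constant | The limit (2) |

The construction also gives more. The conjugation is Hamiltonian, and its quantization is exactly unitary and commutes exactly with $\hat H_0$. This matters because an arbitrary quantization can change $\hat H_0$ by $O(\hbar)$, which is larger than the perturbation.

Several ingredients are borrowed, and each is proved below.

- Lemma 1 is the classical action–period relation, also used in [GUW]. The proof of Theorem A is a coordinate-free form of theirs, and shows that their correction term vanishes for our $\Phi$.
- Lemma 2 is a special case of a theorem of Matveev and Sharko; see [Ma]. Our proof adapts Smale's use of the Poincaré–Bendixson theorem [S].
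- Proposition 3 follows Moser's path method [Mo], in the spirit of the rigidity of compact group actions [PS].
- Lemma 4 and Section 9 are the usual Birkhoff and averaging inductions, as in [We] and [GUW].

Besides the Morse lemma with parameters, Borel's lemma and the semiclassical calculus stated in Section 7, we use three classical facts.

1. A smooth function that is even in a variable $r$ is a smooth function of $r^2$ and the remaining variables (Whitney [Wh]).
2. Any two smooth embeddings of $[0,1]$ in $S^2$ are ambient isotopic [H, Chapter 8].
3. For a flow on $S^2$, a limit set without fixed points is a closed orbit, and each disc bounded by a closed orbit contains a fixed point (Poincaré–Bendixson).

We do not discuss the variants sketched in [GUW, §§6–7].

## 3. The action

**Lemma 1.** *Let $w_p$ be a smooth family of perfect Morse functions on a smooth family of symplectic two-spheres. Then $\Phi(p,e)=\frac1{2\pi}\operatorname{Area}\{w_p\le e\}$ is smooth for $\min w_p\le e\le\max w_p$, and $\partial_e\Phi>0$. The Hamiltonian flow of $\Phi(p,w_p)$ is $2\pi$-periodic, and its orbits are the level sets of $w_p$.*

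*Proof.* Near the minimum, choose coordinates depending smoothly on $p$ in which $w_p=a_p+|y|^2$. If $\rho(p,y)\,dy$ is the area density, then

$$
2\pi\,\Phi(p,a_p+r^2)=r^2\int_{|y|\le1}\rho(p,ry)\,dy .
$$

The integral is positive, smooth and even in $r$, so it is a smooth function of $(p,r^2)$. Thus $\Phi$ is smooth with $\partial_e\Phi>0$ at the minimum. For the maximum, use $-w_p$.

The normalized gradient flow identifies every regular level with a small circle around the minimum, so each is a single orbit of $X_{w_p}$. Near it the area form is $dw_p\wedge d\tau$, where $\tau$ is time along $X_{w_p}$. Hence $\Phi$ is smooth there and $2\pi\partial_e\Phi$ is the period. The field $X_{\Phi(p,w_p)}=(\partial_e\Phi)X_{w_p}$ therefore has period $2\pi$. ∎

**Proof of Theorem A.** The map $M/S^1\to I$ is a submersion with compact connected fibres, so it is locally trivial and Lemma 1 applies. Put $J=\Phi(H,W)$. Its flow preserves the compact levels of $H$, commutes with the circle action, and is $2\pi$-periodic on $M/S^1$.

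The time-$2\pi$ map therefore has the form $\tau(m)=\theta(m)\cdot m$, with $\theta:M\to S^1$ smooth. Its differential is $v\mapsto v+d\theta(v)X_H$ followed by a linear symplectic map. Thus

$$
\omega=\tau^*\omega=\omega+dH\wedge d\theta .
$$

So $\theta$ is constant on each level of $H$, these levels being connected. Each level contains a zero of the nonnegative function $J$. At such a point $dJ=0$, so the point is fixed and $\theta=0$. Hence $\tau$ is the identity. ∎

For any Hamiltonian $J$ with $2\pi$-periodic flow $\phi^s$, define

$$
\langle f\rangle_J=\frac1{2\pi}\int_0^{2\pi}f\circ\phi^s\,ds,\qquad
K_Jf=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,f\circ\phi^s\,ds .
$$

Integration by parts gives

$$
\{J,K_Jf\}=f-\langle f\rangle_J . \tag{3}
$$

Every conjugation below comes from this identity.

## 4. A path of perfect Morse functions

**Lemma 2.** *Every perfect Morse function $f$ on $S^2$ is joined to the height function $z$ by a smooth path of perfect Morse functions.*

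*Proof.* Take a gradient line of $f$ for a metric that is Euclidean in Morse charts at the two critical points. Its closure is a smooth embedded arc. After an ambient isotopy, we may assume that this arc is a meridian $\gamma$, with the minimum at the south pole and the maximum at the north pole.

Now use the round metric. We have $df(\nabla z)>0$ on the interior of $\gamma$. The same holds in punctured neighbourhoods of the poles, because the Hessians of $f$ are definite and $\nabla z$ is radial. Patching $\nabla z$ with $\nabla f$ gives a field $v$ that equals $\nabla z$ near $\gamma$ and satisfies $vf>0$ off the poles.

Regard the tangent planes as complex lines. The ratio $v/\nabla z$ extends to a smooth map $S^2\to\mathbb C^*$ equal to $1$ near $\gamma$. Since $S^2$ is simply connected, it is $e^u$ with $u=0$ near $\gamma$. Put

$$
v_t=e^{tu}\,\nabla z,\qquad 0\le t\le1,
$$

and let $\phi_t^s$ be the flow of $v_t$. The only zeros of $v_t$ are a source at the south pole and a sink at the north pole. A closed orbit would separate them, and so would meet the interior of $\gamma$, which is itself an orbit. Hence there are no closed orbits. By Poincaré–Bendixson, every nonconstant orbit runs from the south pole to the north pole.

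Fix small open polar caps on which $u=0$. By compactness there is $T>0$ such that, for all $t$ and all $x$ outside the caps, $\phi_t^T(x)$ lies in the northern cap and $\phi_t^{-T}(x)$ in the southern one. For these points,

$$
z(\phi_t^T(x))>z(\phi_t^{-T}(x)). \tag{4}
$$

Inequality (4) also holds for $x$ in a cap, other than a pole, since the parallel through $x$ can only be crossed upwards. Set

$$
f_t=\int_{-T}^{T}z\circ\phi_t^s\,ds .
$$

By (4), $v_tf_t>0$ off the poles. Each integrand has a nondegenerate minimum at the south pole and a nondegenerate maximum at the north pole, so $f_t$ does too. Thus $f_t$ is perfect Morse.

Finally, $z$ and $f_0$ both have positive derivative along $v_0$ off the poles, and have definite Hessians of matching signs at the poles. So the straight segment between them consists of perfect Morse functions. The same holds for $f_1$ and $f$, using $v_1=v$. Concatenate the three paths, making each stationary near its ends. ∎

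## 5. The Hamiltonian isotopy

From now on $M=H_0^{-1}(I)$. The following proposition is the main step.

**Proposition 3.** *There is a smooth family of real invariant functions $q_t$ on $M$, $0\le t\le1$, whose Hamiltonian flow $\kappa_t$ satisfies*

$$
W\circ\kappa_1=F(A),\qquad F\in C^\infty(\Delta),\qquad(\partial_1-\partial_2)F>0 .
$$

*Proof.* The Hopf map identifies $M/S^1$ with $I\times S^2$, with $A_1=\lambda(1+z)/2$. Fix $\lambda_0\in I$. Deform $A_1$ linearly to $z$, then to $w_{\lambda_0}$ by Lemma 2, and then to $w_\lambda$ through $w_{(1-t)\lambda_0+t\lambda}$. After reparametrizing, we have a smooth path $W_t$ from $A_1$ to $W$ through invariant functions satisfying (PM).

Let $J_t$ be the action of $W_t$. It is smooth on $[0,1]\times M$ by Lemma 1. The slice $\{\xi_2=0,\ x_2>0\}$ identifies $S_\lambda$ minus a point symplectically with the disc $\{A_1<\lambda\}$ in the $(x_1,\xi_1)$-plane. Hence $S_\lambda$ has area $2\pi\lambda$, and $J_0=A_1$.

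We claim that $\dot J_t=\partial_tJ_t$ has zero average along the flow of $J_t$. By the definition of the action, $\{J_t\le s\}\subset S_\lambda$ has area $2\pi s$ for $0\le s\le\lambda$, independently of $t$. So for every $C^1$ function $\beta$,

$$
0=\frac d{dt}\int_{S_\lambda}\beta(J_t)
=\int_{S_\lambda}\beta'(J_t)\,\dot J_t
=\int_{S_\lambda}\beta'(J_t)\,\langle\dot J_t\rangle_{J_t}.
$$

The last equality holds because the flow of $J_t$ preserves area and $J_t$. Fix $t$ and $\lambda$. The level sets of $J_t$ on $S_\lambda$ are single orbits, so $\langle\dot J_t\rangle_{J_t}$ is a continuous function of $J_t$. Taking $\beta'$ to be this function gives $\int_{S_\lambda}\langle\dot J_t\rangle_{J_t}^2=0$, which proves the claim.

Now put

$$
q_t=K_{J_t}\dot J_t . \tag{5}
$$

This function is invariant. Its flow $\kappa_t$ therefore preserves the compact levels of $H_0$ and exists for $0\le t\le1$. By (3), $\{J_t,q_t\}=\dot J_t$, so

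$$
\frac d{dt}(J_t\circ\kappa_t)=\big(\dot J_t+\{q_t,J_t\}\big)\circ\kappa_t=0 .
$$

Hence $\Phi(H_0,W\circ\kappa_1)=J_1\circ\kappa_1=A_1$. Define $F$ by $\Phi(s_1+s_2,F(s))=s_1$. By Lemma 1, $F$ is smooth on $\Delta$ and $(\partial_1-\partial_2)F=1/\partial_e\Phi>0$. ∎

## 6. All orders

One induction serves both the classical and the quantum problem.

- In the *classical case*, put $\operatorname{ad}_g=\{g,\cdot\}$ and $G^\sharp=G(A)$.
- In the *quantum case*, let $\operatorname{ad}_gf$ be the formal symbol of $\frac i\hbar[\hat g,\hat f]$, and let $G^\sharp$ be that of $G(\hat A_1,\hat A_2)$. These are local operations, by (Q1) and (Q3) below.

In both cases $\operatorname{ad}_gf=\{g,f\}+O(\hbar)$ and $G^\sharp=G(A)+O(\hbar)$. Both series are real and invariant when $f,g$ are real and invariant and $G$ is real.

**Lemma 4.** *Let $F$ be as in Proposition 3, and let $P=F(A)+\hbar P_1+\cdots$ be a formal series of real invariant functions on $M$. There are a real invariant series $g=\sum_{k\ge1}\hbar^kg_k$ and real functions $G_2=F,G_3,\ldots\in C^\infty(\Delta)$ such that*

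$$
\exp(\operatorname{ad}_g)P=\sum_{k\ge0}\hbar^kG_{k+2}^\sharp .
$$

*Proof.* At order $\hbar^k$, $k\ge1$, the equation reads

$$
r_k-\{F(A),g_k\}=G_{k+2}(A),
$$

where $r_k$ is real, invariant and determined by the earlier choices. For invariant $f$ we have $\{A_2,f\}=-\{A_1,f\}$. Therefore

$$
\{F(A),f\}=\nu\,\{A_1,f\},\qquad \nu=(\partial_1F-\partial_2F)(A)>0 .
$$

By (3), the choice $g_k=\nu^{-1}K_{A_1}r_k$ makes the left side of the equation equal to $\langle r_k\rangle_{A_1}$. This function is invariant under rotation in each $(x_j,\xi_j)$-plane. Its restriction to $\xi=0$ is even in $x_1$ and in $x_2$. By Whitney's theorem it is a smooth function of $A$, which defines $G_{k+2}$. ∎

We also write $g$ for a Borel sum $\sum_k\eta(\hbar/\varepsilon_k)\hbar^kg_k$, where $\eta$ is a cutoff equal to $1$ near $0$ and $\varepsilon_k\to0$ fast enough. It is real and invariant.

**Proof of Theorem B.** Apply the classical case of Lemma 4 to the expansion of $Q\circ\kappa_1$, and call the resulting functions $F_j$. The flow of $g$ preserves $H_0$, so it is complete. Put $\psi_\hbar=\kappa_1\circ\exp X_g$. Since $g=O(\hbar)$, Taylor's formula gives

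$$
H\circ\psi_\hbar\sim H_0+\hbar^2\exp(\operatorname{ad}_g)(Q\circ\kappa_1)\sim H_0+\sum_{j\ge2}\hbar^jF_j(A).\qquad∎
$$

## 7. Quantization

We use the following standard facts; see [R], [Z] and, for (Q3), [C].

**(Q1) Commutators.** The operator $\frac i\hbar[\hat a,\hat b]$ has a symbol whose expansion is given by real bidifferential operators and begins with $\{a,b\}$. For $a=H_0$ the symbol is exactly $\{H_0,b\}$. Thus $\hat b$ commutes with $\hat H_0$ if and only if $b$ is invariant.

**(Q2) Egorov's theorem.** Let $p_t$ be a smooth family of real functions supported in a fixed compact set, with Hamiltonian flow $\varphi_t$. The solution of $i\hbar\dot V_t=\hat p_tV_t$, $V_0=1$, is a unitary Fourier integral operator. The operator $V_t^*\hat aV_t$ has a symbol $a\circ\varphi_t+O(\hbar)$. At any point, each coefficient of this symbol depends only on the germs of $p$ and $a$ along the trajectory of that point.

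If $b=O(\hbar)$ is a real symbol supported in a fixed compact set, then $e^{-i\hat b/\hbar}$ is a unitary pseudodifferential operator. The symbol of $e^{i\hat b/\hbar}\hat ae^{-i\hat b/\hbar}$ has the expansion $\exp(\operatorname{ad}_b)a$.

**(Q3) Functional calculus.** For $G\in C_c^\infty(\mathbb R^2)$, the operator $G(\hat A_1,\hat A_2)$ has a symbol $G(A)+O(\hbar)$, uniformly for $G$ in bounded sets. Each coefficient at $m$ is a linear combination of derivatives of $G$ at $A(m)$. Consequently $\|\hat a\,\Pi_{I'}\|=O(1)$ for every symbol $a$, and $\|\hat a\,\Pi_{I'}\|=O(\hbar^\infty)$ if $a=O(\hbar^\infty)$ near $H_0^{-1}(I')$.

**Proof of Theorem C.** Choose $\chi\in C_c^\infty(I)$, real and equal to $1$ near $I'$. Let $V$ be the time-one propagator of $p_t=\chi(H_0)q_t$, with $q_t$ given by (5). By (Q1), $V$ commutes with $\hat H_0$. Hence $V^*\hat QV$ has a real invariant symbol.

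Over the interior of $\{\chi=1\}$, the flow of $p_t$ is $\kappa_t$, which preserves $H_0$. By (Q2), the expansion of the symbol there does not depend on $\chi$. As $\chi$ varies, these expansions define one formal series $P=F(A)+\hbar P_1+\cdots$ on $M$. Apply the quantum case of Lemma 4 to $P$, and set

$$
U=V\exp\Big(-\frac i\hbar\,\widehat{\chi(H_0)g}\Big).
$$

This is a unitary Fourier integral operator commuting with $\hat H_0$. Near $H_0^{-1}(I')$, the symbol of $U^*\hat QU$ has the expansion $\sum\hbar^kG^\sharp_{k+2}$.

Extend the $G_j$ smoothly across the axes. Let $G$ be a Borel sum of $\sum\hbar^kG_{k+2}$, cut off outside a neighbourhood of $\{s\in\Delta:s_1+s_2\in I'\}$. By (Q3), the symbol of $\hat R=U^*\hat QU-G(\hat A_1,\hat A_2)$ is $O(\hbar^\infty)$ near $H_0^{-1}(I')$. This proves (1).

For the last assertion, exhaust $I$ by compact intervals $I_1\subset I_2\subset\cdots$. Let $U_m$ be the operator just constructed for $I_m$, always with the same $q_t$ and $g$. For $\ell\le m$, the generators of $U_m$ and $U_\ell$ commute with $\Pi_{I_\ell}$, and their symbols agree near $H_0^{-1}(I_\ell)$. Duhamel's formula and (Q3) give

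$$
\|(U_m-U_\ell)\Pi_{I_\ell}\|=O(\hbar^\infty).
$$

Choose $\hbar_m\downarrow0$ so that this norm is at most $\hbar^m$ whenever $\ell\le m$ and $\hbar\le\hbar_m$. Put $U=U_m$ for $\hbar_{m+1}<\hbar\le\hbar_m$. Then $(U-U_\ell)\Pi_{I_\ell}=O(\hbar^\infty)$ for every $\ell$. Take for $G$ the Borel sum on all of $\Delta$, extended by zero. Since $\hat Q$ commutes with $\Pi_{I_\ell}$ and is uniformly bounded on its range,

$$
\big(U^*\hat QU-G(\hat A_1,\hat A_2)\big)\Pi_{I_\ell}=O(\hbar^\infty)\quad\text{for every }\ell.\qquad∎
$$

## 8. The spectrum

**Proof of Theorem D.** Let $\hbar(n+1)\in I'$. The Hermite basis of $\mathcal H_n$ diagonalizes $(\hat A_1,\hat A_2)$, with joint eigenvalues $s_{n,k}$. By (1), the restriction of $U^*\hat HU$ to $\mathcal H_n$ is within $O(\hbar^\infty)$ in norm of the diagonal matrix with entries

$$
\mu_{n,k}=\hbar(n+1)+\hbar^2G(s_{n,k}).
$$

We have $s_{n,k+1}-s_{n,k}=\hbar(1,-1)$ and $(\partial_1-\partial_2)G_2>0$. So for some $c=c(I')>0$ and all small $\hbar$,

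$$
\mu_{n,k+1}-\mu_{n,k}\ge c\hbar^3 . \tag{6}
$$

The entries are thus already in increasing order. The min–max principle gives, uniformly in $n$ and $k$,

$$
E_{n,k}=\mu_{n,k}+O(\hbar^\infty)\sim\hbar(n+1)+\sum_{j\ge2}\hbar^jG_j(s_{n,k}). \tag{7}
$$

This implies (2). Every $s\in\Delta$ is a limit of points $s_{n,k}$ along any sequence $\hbar\to0$, so (2) determines the $G_j$ one after another.

Now let $(G_j')$ be another normal form, with diagonal entries $\mu'_{n,k}$. Up to $O(\hbar^\infty)$, these are a rearrangement of the $E_{n,k}$. By (6) and (7), $|\mu'_{n,k+1}-\mu'_{n,k}|\ge c\hbar^3/2$ for small $\hbar$. Dividing by $\hbar^3$ and passing to the limit shows that $(\partial_1-\partial_2)G_2'$ never vanishes. Since $\Delta$ is connected, it is positive after exchanging $s_1$ and $s_2$ if necessary. Then (2) holds for $G_j'$ as well, so $G_j'=G_j$. ∎

## 9. Non-invariant perturbations

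For completeness we include the standard preliminary averaging. Drop the invariance of $Q$, and assume that $W=\langle H_2\rangle_{H_0}$ satisfies (PM).

Put $b=\sum_{k\ge2}\hbar^kb_k$. In either case of Section 6, the coefficient of $\hbar^k$ in $\exp(\operatorname{ad}_b)H$ is $r_k-\{H_0,b_k\}$. Here $r_2=H_2$, and $r_k$ depends only on earlier choices. By (3), the choice $b_k=K_{H_0}r_k$ turns this coefficient into $\langle r_k\rangle_{H_0}$. Thus

$$
\exp(\operatorname{ad}_b)H=H_0+\hbar^2W+\cdots
$$

has invariant coefficients on $M$. The proofs of Theorem B and of (1) use only this expansion.

Classically, first pull $H$ back by $\exp X_b$, using a Borel sum cut off to have compact support in $M$ for each $\hbar$, with the cutoffs exhausting $M$ as $\hbar\to0$. In the quantum case, first conjugate by $\exp(-\frac i\hbar\widehat{\chi(H_0)b})$. Both normal forms follow, although the conjugations need no longer preserve $H_0$.

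The images under $U$ of the Hermite functions are then quasimodes of $\hat H$, with values $\mu_{n,k}$ and error $O(\hbar^\infty)$. Suppose that $\hat H$ is self-adjoint and has clusters, meaning that its spectrum within $\hbar/2$ of $\hbar(n+1)\in I'$ consists of $n+1$ eigenvalues. For bounded symbols this is automatic, by min–max. By (6), the $n+1$ quasimodes locate $n+1$ distinct eigenvalues, which exhaust the cluster. So (7) and (2) hold unchanged.

## References

[AM] A. Abbondandolo and M. Mazzucchelli, *Length spectrum rigidity and flexibility of spheres of revolution with one equator*, arXiv:2601.16804.

[C] A.-M. Charbonnel, *Comportement semi-classique du spectre conjoint d'opérateurs pseudodifférentiels qui commutent*, Asymptotic Anal. 1 (1988), 227–261.

[CPV] L. Charles, Á. Pelayo and S. Vũ Ngọc, *Isospectrality for quantum toric integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 815–849.

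[GUW] V. Guillemin, A. Uribe and Z. Wang, *Canonical forms for perturbations of the harmonic oscillator*, New York J. Math. 21 (2015), 163–180. Theorem numbers refer to arXiv:1307.7227.

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[IKM] A. Izosimov, B. Khesin and M. Mousavi, *Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics*, Ann. Inst. Fourier 66 (2016), 2385–2433.

[KL] Y. Karshon and E. Lerman, *Non-compact symplectic toric manifolds*, SIGMA 11 (2015), 055.

[Ma] S. Maksymenko, *Path-components of Morse mappings spaces of surfaces*, Comment. Math. Helv. 80 (2005), 655–690.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[PS] R. S. Palais and T. E. Stewart, *Deformations of compact differentiable transformation groups*, Amer. J. Math. 82 (1960), 935–937.

[PV] Á. Pelayo and S. Vũ Ngọc, *Semitoric integrable systems on symplectic 4-manifolds*, Invent. Math. 177 (2009), 571–597.

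[R] D. Robert, *Autour de l'approximation semi-classique*, Birkhäuser, 1987.

[S] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.

[We] A. Weinstein, *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. 44 (1977), 883–892.

[Wh] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.

[Z] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
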